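# An elementary proof of the multilinear maximal inequality along homogeneous curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Becker–Krause inequality for multilinear maximal functions along homogeneous curves. The only results quoted from harmonic analysis are the Hardy–Littlewood maximal theorem and the Haar expansion in $L^2$. The Fourier transform is not used. One further short section gives the full known range $p>1/2$, with constants independent of the coefficients of the curve.

## 1. Introduction

Let $d_1,\dots,d_n$ be distinct positive real numbers and let $a_1,\dots,a_n$ be nonzero real numbers. Define
$$
\mathcal M(f_1,\dots,f_n)(x)=\sup_{r>0}\frac1r\int_0^r\prod_{i=1}^n|f_i(x-a_it^{d_i})|\,dt,\qquad x\in\mathbb R .
$$

**Theorem.** *Let $1<p_1,\dots,p_n\le\infty$ and $\frac1p=\sum_i\frac1{p_i}<2$. Then*
$$
\|\mathcal M(f_1,\dots,f_n)\|_p\le C\prod_{i=1}^n\|f_i\|_{p_i},
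$$
*where $C$ depends only on the $d_i$ and the $p_i$.*

The main theorem of Becker and Krause [1] is the case of integer $d_i$ and $p\ge1$. It is proved in Sections 2–4. Section 5 is needed only for $p<1$.

### Previous results

Becker and Krause use the multilinear smoothing theorem of Kosz, Mirek, Peluse, Wan and Wright [2], whose proof involves PET induction. They combine it with Littlewood–Paley theory, shifted maximal functions and interpolation.

Hu and Lie [3, Theorem 1.3] obtained the range $p>1/2$ for real exponents. They observed that positivity and interpolation reduce the problem to $n=2$. This is the simplest previous proof that I know. The reduction is short, but the bilinear theorem it invokes contains the difficulty. That theory is due to Li [4], Lie [5], Li–Xiao [6], Dong [7] and Gaitan–Lie [8]. It proceeds through frequency decompositions of both inputs, stationary phase and bilinear oscillatory integral estimates.

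Guo, Li and Zhan [9, Theorem 1.3] state the bound for $p>1/2$ and integer exponents, uniformly in the $a_i$. It is a variant of their theorem on multilinear Hilbert transforms, which uses [2] and paraproduct estimates. They also show that the threshold $1/2$ cannot be lowered in general for $n\ge3$.

### What is new

The contribution is the proof. It assumes no smoothing inequality and no bilinear maximal theorem. There are two main simplifications.

1. The only cancellation estimate (Lemma 1) is proved by squaring twice and integrating by parts once. We need it only when the two functions are translated at very different scales. In that regime the relevant Jacobian is comparable to a product of two coordinates, so its degeneracy is easy to handle.
2. The sum over scales (Lemma 2) is carried out for indicator functions. Only one function is decomposed, and only into Haar differences. Its averaged part is controlled by positivity, without shifted maximal functions or paraproducts.

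Several ideas are borrowed. Discarding all but two functions is the observation of Hu and Lie. Smoothing estimates like Lemma 1 originate with Bourgain [10], and other approaches to them appear in [11, 12, 13]. Passing from a three-point configuration to pairs of points by Cauchy–Schwarz is familiar from Elekes–Szabó theory [14]. Combining smoothing with a Calderón–Zygmund exceptional set is a standard strategy; see for example [15]. Lemma 3 is the usual real interpolation argument, written out. The single-scale argument in Section 5 is also standard; compare [6] and [9, Section 3].

### Notation and tools

Let $M$ be the uncentred Hardy–Littlewood maximal operator. We use
$$
|\{Mf>\mu\}|\lesssim\|f\|_1/\mu,\qquad \|Mf\|_q\lesssim_q\|f\|_q\quad(q>1).
$$
Let $P_j$ be averaging over the dyadic intervals of length $2^j$, and let $D_j=P_{j-1}-P_j$. Then $D_jf$ has mean zero on each dyadic interval of length $2^j$. For $f\in L^2$,
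$$
f-P_jf=\sum_{i\le j}D_if\ \text{ in }L^2,\qquad \sum_j\|D_jf\|_2^2\le\|f\|_2^2. \tag{1}
$$
All functions are real-valued.

In Sections 2 and 3, fix $\phi(t)=t^\alpha$ with $\alpha>0$ and $\alpha\ne1$. Fix also a compact interval $I\subset(0,\infty)$ and a smooth function $0\le\chi\le1$ supported in its interior. Implicit constants may depend on these choices. For nonzero real $L$ and $\delta$, put
$$
T_{L,\delta}(f,g)(x)=\int f(x-L\phi(t))\,g(x-L\delta t)\,\chi(t)\,dt .
$$

## 2. Cancellation at one scale

**Lemma 1.** *There is a constant $0<\delta_0\le\frac12\min(1,\min_I\phi')$ with the following property. Let $0<|\delta|\le\delta_0$ and $0<r\le1$. Suppose $f\in L^2$ has mean zero on each interval of a partition of $\mathbb R$ into intervals of length $r|L|$. Then*
$$
\|T_{L,\delta}(f,g)\|_2\lesssim r^{1/20}\|f\|_2\|g\|_\infty .
$$

**Proof.** By rescaling, assume $L=1$, and write $T=T_{1,\delta}$. Group the intervals of the partition into consecutive blocks $B$ of length between $1$ and $2$. The functions $T(f1_B,g)$ have boundedly overlapping supports, so it suffices to treat one block. We may therefore assume
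$$
\operatorname{supp}f\subset[0,2],\qquad \|f\|_2=\|g\|_\infty=1 .
$$
The primitive $F(x)=\int_{-\infty}^xf$ vanishes at the partition points. Thus $F^2\le r\int_Qf^2$ on each interval $Q$ of the partition, and
$$
\|F\|_2\le r. \tag{2}
$$

*Step 1: square twice.* Expand $\|T(f,g)\|_2^2$ using parameters $t$ and $t+h$, and put $z=x-\delta t$. This gives
$$
\|T(f,g)\|_2^2=\iint g(z)\,g(z-\delta h)\,K(z,h)\,dz\,dh,
$$
where
$$
K(z,h)=\int f(z+\delta t-\phi(t))\,f(z+\delta t-\phi(t+h))\,\chi(t)\chi(t+h)\,dt .
$$
Since $K$ is supported in a fixed bounded set, Cauchy–Schwarz gives $\|T(f,g)\|_2^2\lesssim\|K\|_2$.

Now expand $\|K\|_2^2$ using parameters $t$ and $t+l$, and return to $x=z+\delta t$. We obtain
$$
\|T(f,g)\|_2^4\lesssim\int_W f(y_0)f(y_1)f(y_2)f(y_3)\,w\;dx\,dt\,dh\,dl. \tag{3}
$$
Here $(t_0,t_1,t_2,t_3)=(t,\ t+h,\ t+l,\ t+h+l)$, the weight is $w=\prod_i\chi(t_i)$, and $W\subset\mathbb R^4$ is the convex set on which all $t_i\in I$. The four arguments are
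$$
y_0=x-\phi(t_0),\quad y_1=x-\phi(t_1),\quad y_2=x+\delta l-\phi(t_2),\quad y_3=x+\delta l-\phi(t_3).
$$
Write $u_i=\phi'(t_i)$. On $W$, both $u_i$ and $u_i-\delta$ are positive and comparable to $1$.

*Step 2: a bound without cancellation.* For all $f_0,\dots,f_3\in L^2$ and $\eta>0$,
$$
\int_{W\cap\{\min(|h|,|l|)\le\eta\}}\ \prod_{i=0}^3|f_i(y_i)|\lesssim\eta\prod_{i=0}^3\|f_i\|_2. \tag{4}
$$
To see this, fix $t$ and $h$. The differences $y_3-y_0$ and $y_2-y_1$ do not depend on $x$, and their $l$-derivatives are $\delta-u_3$ and $\delta-u_2$. So the maps $(x,l)\mapsto(y_0,y_3)$ and $(x,l)\mapsto(y_1,y_2)$ are injective, with Jacobians of size comparable to $1$. By Cauchy–Schwarz, the integral in $(x,l)$ is $O(\prod_i\|f_i\|_2)$. Now integrate over $t\in I$ and $|h|\le\eta$.

The region $|l|\le\eta$ is treated in the same way, since the $h$-derivatives of the two differences are $-u_3$ and $u_1$. This proves (4). Taking $\eta=|I|$ bounds the integral over all of $W$.

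*Step 3: the Jacobian.* The Jacobian of $(x,t,h,l)\mapsto(y_0,y_1,y_2,y_3)$ is
$$
J=\det\begin{pmatrix}1&-u_0&0&0\\1&-u_1&-u_1&0\\1&-u_2&0&\delta-u_2\\1&-u_3&-u_3&\delta-u_3\end{pmatrix}
=u_0u_1u_2u_3\Big[\frac1{u_0}-\frac1{u_1}-\frac1{u_2}+\frac1{u_3}\Big]+\delta(u_0u_3-u_1u_2).
$$
The bracket is a second difference of $1/\phi'$. It equals $hl\,(1/\phi')''(\tau)=hl\,(\alpha-1)\tau^{-\alpha-1}$ for some $\tau\in I$. Since $t_1t_2-t_0t_3=hl$, we also have
$$
u_0u_3-u_1u_2=\alpha^2\big((t_0t_3)^{\alpha-1}-(t_1t_2)^{\alpha-1}\big)=O(|hl|).
$$
As $\alpha\ne1$, we can choose $\delta_0$ so small that
$$
|J|\gtrsim|hl|\quad\text{on }W. \tag{5}
$$

*Step 4: integrate by parts.* Fix a smooth function $0\le\beta\le1$ that equals $0$ on $[-1,1]$ and $1$ outside $[-2,2]$. For $0<\eta\le1$, let $w_\eta=w\,\beta(h/\eta)\beta(l/\eta)$. By (4), replacing $w$ by $w_\eta$ in (3) costs $O(\eta)$.

Near the support of $w_\eta$, let $X$ be the vector field given by the first column of the inverse of the matrix above. Thus $Xy_0=1$ and $Xy_1=Xy_2=Xy_3=0$. By Cramer's rule, $X=V/J$, where $V$, $J$ and their first derivatives are $O(1)$. By (5), $|J|\gtrsim\eta^2$ on the support of $w_\eta$. Hence
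$$
|\operatorname{div}(w_\eta X)|\lesssim\eta^{-4}.
$$
Since $X\big[F(y_0)f(y_1)f(y_2)f(y_3)\big]=\prod_if(y_i)$, integration by parts gives
$$
\int\prod_{i=0}^3f(y_i)\,w_\eta=-\int F(y_0)f(y_1)f(y_2)f(y_3)\,\operatorname{div}(w_\eta X).
$$
To justify this identity for nonsmooth $f$, mollify $F$ and $f=F'$ and pass to the limit using (4). By (2) and (4), the right side is $O(\eta^{-4}r)$. Therefore
$$
\|T(f,g)\|_2^4\lesssim\eta+\eta^{-4}r .
$$
Take $\eta=r^{1/5}$. ∎

## 3. Two sets and many scales

**Lemma 2.** *Let $d>0$, $L\neq0$ and $\mathcal K\subset\mathbb Z$. For $k\in\mathcal K$ let $T_k=T_{L_k,\delta_k}$, where $L_k=2^{dk}L$ and $0<|\delta_k|\le\delta_0$. Then, for sets $E,G$ of finite measure and $0<\lambda<1$,*
$$
\Big|\Big\{\sup_{k\in\mathcal K}T_k(1_E,1_G)>\lambda\Big\}\Big|\lesssim_d\log\frac2\lambda\,\Big(\frac{|E||G|}{\lambda}\Big)^{1/2}.
$$

**Proof.** Assume $|E|,|G|>0$. Fix $R\ge1$ such that $t\le R$ and $\phi(t)\le R$ on $I$. Define $\mu,\nu,N>0$ by
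$$
\mu\nu=\frac{\lambda}{9R},\qquad N=\frac{|E|}\mu=\frac{|G|}\nu,
$$
and let $m=\lceil20\log_2(2/\lambda)\rceil$. Since $N^2=9R|E||G|/\lambda$, we must prove the bound $O(mN)$.

The complement of
$$
U=\{M1_E\le\mu\}\cap\{M1_G\le\nu\}
$$
has measure $O(N)$, so we work on $U$. There
$$
T_k(1,1_G)\le R\,M1_G\le R\nu. \tag{6}
$$
If $\mu\ge1$, then $R\nu<\lambda$ and we are done. So assume $\mu<1$, which gives $|E|\le N$.

Let $j_k=\lfloor\log_2|L_k|\rfloor$. This sequence takes each value $O_d(1)$ times. Put $\Pi_k=P_{j_k-m}$ and $\ell_k=2^{j_k-m}$. We split $1_E$ into $1_E-\Pi_k1_E$ and $\Pi_k1_E$.

*The oscillating part.* By (1) and Lemma 1,
$$
\Big\|\sup_k|T_k(1_E-\Pi_k1_E,1_G)|\Big\|_2
\le\sum_{s\ge m}\Big(\sum_k\|T_k(D_{j_k-s}1_E,1_G)\|_2^2\Big)^{1/2}
\lesssim\sum_{s\ge m}2^{-s/20}|E|^{1/2}\lesssim\lambda|E|^{1/2}.
$$
So this supremum exceeds $\lambda/3$ only on a set of measure $O(|E|)=O(N)$.

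*The averaged part.* Let
$$
E_k=\{y\in E:\ \ell_k<\operatorname{dist}(y,U)\le2R|L_k|\}.
$$
Each point lies in $O_d(m)$ of these sets, so $\sum_k|E_k|\lesssim m|E|$.

Let $x\in U$ and $t\in I$. Put $y=x-L_k\phi(t)$, and let $Q$ be the dyadic interval of length $\ell_k$ containing $y$. Every point of $Q$ is within $2R|L_k|$ of $x$. There are two cases.

- Some point of $Q$ has distance at most $\ell_k$ from $U$. Then $Q$ lies in an interval of length $3\ell_k$ that meets $U$, so $\Pi_k1_E(y)\le3\mu$.
- No point of $Q$ does. Then $Q\cap E=Q\cap E_k$, so $\Pi_k1_E(y)=\Pi_k1_{E_k}(y)$.

Using (6) and $3R\mu\nu=\lambda/3$, we conclude that
$$
T_k(\Pi_k1_E,1_G)\le\lambda/3+T_k(\Pi_k1_{E_k},1_G)\quad\text{on }U. \tag{7}
$$

For any $f\ge0$,
$$
\int_UT_k(f,1_G)=\int f(y)\int 1_U\big(y+L_k\phi(t)\big)\,1_G\big(y+L_k(\phi(t)-\delta_kt)\big)\,\chi(t)\,dt\,dy .
$$
Since $\phi'-\delta_k\gtrsim1$ on $I$, the inner integral is at most a constant times the density of $G$ in the interval $[y-2R|L_k|,\,y+2R|L_k|]$. It vanishes unless that interval meets $U$. Hence it is always $O(\nu)$. It follows that
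$$
\int_U\sum_kT_k(\Pi_k1_{E_k},1_G)\lesssim\nu\sum_k|E_k|\lesssim m\nu|E|\le m\lambda N .
$$
So the sum on the left exceeds $\lambda/3$ only on a subset of $U$ of measure $O(mN)$. Together with (7) and the bound for the oscillating part, this proves the lemma. ∎

## 4. Proof of the Becker–Krause theorem

From now on, implicit constants depend only on the $d_i$ and $p_i$. We may assume $f_i\ge0$. Factors with $p_i=\infty$ can be pulled out of the integral, so assume that all $p_i$ are finite. Put $L_{i,k}=a_i2^{kd_i}$ and
$$
A_k(f_1,\dots,f_n)(x)=\int_1^2\prod_if_i(x-L_{i,k}t^{d_i})\,dt .
$$
Covering $(0,r)$ by intervals $[2^k,2^{k+1}]$ gives $\mathcal M\le2\sup_kA_k$. A change of variables gives
$$
\int_1^2f(x-L_{i,k}t^{d_i})\,dt\lesssim Mf(x). \tag{8}
$$

**The case $p>1$.** Apply Hölder's inequality in $t$ with exponents $q_i=p_i/p$. By (8),
$$
\mathcal M(f_1,\dots,f_n)\lesssim\prod_i\big(M(f_i^{q_i})\big)^{1/q_i}.
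$$
Hölder's inequality in $x$ and the $L^p$ bound for $M$ finish this case.

Now let $1/2<p\le1$, so that $n\ge2$. The next lemma passes from sets to functions.

**Lemma 3.** *Let $S=\sup_{k\in\mathcal K}A_k$ for some $\mathcal K\subset\mathbb Z$. Suppose that*
$$
|\{S(1_{E_1},\dots,1_{E_n})>\lambda\}|\lesssim\log\frac2\lambda\,\Big(\frac{|E_i||E_j|}\lambda\Big)^{1/2} \tag{9}
$$
*for all sets of finite measure, all $i\ne j$ and all $0<\lambda<1$. Then $\|S(f_1,\dots,f_n)\|_p\lesssim\prod_i\|f_i\|_{p_i}$.*

**Proof.** Put $\omega_i=p/p_i$, so that $\sum_i\omega_i=1$ and $0<\omega_i<p$. Choose $\theta$ with
$$
1-p<\theta<\min\big(\tfrac12,\ 1-\max_i\omega_i\big).
$$
By (8), the left side of (9) is also $O(|E_i|/\lambda)$. Take the geometric mean of this bound and (9), with weights $1-2\theta$ and $2\theta$. Since $S(1_{E_1},\dots,1_{E_n})\le1$, we get
$$
\|S(1_{E_1},\dots,1_{E_n})\|_p^p\lesssim|E_i|^{1-\theta}|E_j|^\theta\int_0^1\lambda^{p+\theta-2}\Big(\log\frac2\lambda\Big)^{2\theta}d\lambda\lesssim|E_i|^{1-\theta}|E_j|^\theta. \tag{10}
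$$

Normalise $\|f_i\|_{p_i}=1$, and let $f_i^*$ be the decreasing rearrangement of $f_i$. For $m\in\mathbb Z$ set
$$
E_{i,m}=\{f_i>f_i^*(2^{m+1})\},\qquad e_{i,m}=2^mf_i^*(2^m)^{p_i}.
$$
Then
$$
|E_{i,m}|\le2^{m+1},\qquad\sum_me_{i,m}\le2,\qquad f_i\le\sum_mf_i^*(2^m)1_{E_{i,m}}\ \text{ a.e.}
$$
For the last inequality, consider the least $m$ with $x\in E_{i,m}$, which exists for almost every $x$ with $f_i(x)>0$.

For $\mathbf m\in\mathbb Z^n$, let $m_{(1)}\le\dots\le m_{(n)}$ be its entries in increasing order. Use the sublinearity of $S$ in each argument and the subadditivity of $\|\cdot\|_p^p$. In each resulting term, apply (10) with the indices of the two smallest entries. This gives
$$
\|S(f_1,\dots,f_n)\|_p^p\lesssim\sum_{\mathbf m\in\mathbb Z^n}2^{(1-\theta)m_{(1)}+\theta m_{(2)}-\sum_i\omega_im_i}\prod_ie_{i,m_i}^{\omega_i}.
$$
We have
$$
\sum_i\omega_i(m_i-m_{(1)})\ge(1-\max_i\omega_i)(m_{(2)}-m_{(1)})+(\min_i\omega_i)(m_{(n)}-m_{(2)}).
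$$
So, by the choice of $\theta$, the exponent of $2$ is at most $-\varepsilon(m_{(n)}-m_{(1)})$ for a fixed $\varepsilon>0$.

Write $m_i=m+v_i$ with $v_1=0$. By Hölder's inequality, $\sum_m\prod_ie_{i,m+v_i}^{\omega_i}\le2$. The whole sum is therefore at most $2\sum_{v_2,\dots,v_n}2^{-\varepsilon\max_i|v_i|}\lesssim1$. ∎

**Separated scales.** Choose $I$ and $\chi$ so that $\chi=1$ on $[1,2^{\max_id_i}]$. Let $\delta_0$ be the smallest of the constants given by Lemma 1 for $\alpha=d_i/d_j$, $i\ne j$. Call $k$ *separated* if, for all $i\ne j$, either $|L_{j,k}/L_{i,k}|$ or its reciprocal is at most $\delta_0$. Since
$$
L_{j,k}/L_{i,k}=(a_j/a_i)\,2^{k(d_j-d_i)}\qquad\text{and}\qquad d_i\ne d_j,
$$
all but $O(1)$ integers $k$ are separated, uniformly in the coefficients.

Fix $i\ne j$ and a separated $k$, say with $|L_{j,k}/L_{i,k}|\le\delta_0$. Bound the other $n-2$ indicator functions by $1$, and take $t^{d_j}$ as the new variable. This gives
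$$
A_k(1_{E_1},\dots,1_{E_n})\lesssim T_{L_{i,k},\,L_{j,k}/L_{i,k}}(1_{E_i},1_{E_j}),\qquad\alpha=d_i/d_j. \tag{11}
$$
For the other separated $k$, the same holds with $i$ and $j$ exchanged. Two applications of Lemma 2 show that the supremum over separated $k$ satisfies (9). By Lemma 3,
$$
\Big\|\sup_{k\text{ separated}}A_k(f_1,\dots,f_n)\Big\|_p\lesssim\prod_i\|f_i\|_{p_i},\qquad\tfrac12<p\le1. \tag{12}
$$

**The case $p=1$.** By Fubini's theorem and Hölder's inequality, each of the $O(1)$ remaining scales satisfies $\|A_k(f_1,\dots,f_n)\|_1\le\prod_i\|f_i\|_{p_i}$. Add these bounds to (12).

This proves the Theorem for all $p\ge1$, and hence the main theorem of [1]. ∎

## 5. The range $1/2<p<1$

By (12) and Lemma 3, it remains to prove (9) for a single operator $A_k$, uniformly in $k$ and the coefficients. Order $i,j$ so that $|L_{j,k}|\le|L_{i,k}|$. After the substitution in (11) and a rescaling of $x$, it suffices to show that
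$$
B(x)=\int_I1_E(x-\phi(t))\,1_G(x-\delta t)\,dt,\qquad 0<|\delta|\le1,
$$
satisfies $|\{B>\lambda\}|\lesssim\log(2/\lambda)\,(|E||G|/\lambda)^{1/2}$ for $0<\lambda<1$.

Let $\tau$ minimise $|\phi'-\delta|$ on $I$. Since $|\phi''|\gtrsim1$ on $I$,
$$
|\phi'(t)-\delta|\ge\tfrac12|\phi'(t)-\phi'(\tau)|\gtrsim|t-\tau| .
$$
The region $|t-\tau|\le\lambda/4$ contributes at most $\lambda/2$ to $B$. Split the rest of $I$ into $O(\log(2/\lambda))$ intervals $H$, on each of which $\rho\le|t-\tau|\le2\rho$ for some $\rho=\rho_H$. Let $B_H$ be the contribution of $H$ to $B$.

Fix $H$ and partition $\mathbb R$ into intervals $Q$ of length $\rho$. Put
$$
E_Q=E\cap(Q-\phi(H)),\qquad G_Q=G\cap(Q-\delta H).
$$
Both families have bounded overlap, because $\phi(H)$ and $\delta H$ are intervals of length $O(\rho)$. On $\mathbb R\times H$, the map $(x,t)\mapsto(x-\phi(t),\,x-\delta t)$ is injective and its Jacobian has size $\gtrsim\rho$. Hence
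$$
\int_QB_H^{1/2}\le\Big(\rho\int_QB_H\Big)^{1/2}\lesssim(|E_Q||G_Q|)^{1/2}.
$$
Summing in $Q$ by Cauchy–Schwarz gives $\int B_H^{1/2}\lesssim(|E||G|)^{1/2}$. Finally,
$$
|\{B>\lambda\}|\le\Big(\frac2\lambda\Big)^{1/2}\sum_H\int B_H^{1/2}\lesssim\log\frac2\lambda\,\Big(\frac{|E||G|}{\lambda}\Big)^{1/2}.
$$
This completes the proof of the Theorem. ∎

## References

These works are cited for credit and comparison. No result from them is used in the proofs.

1. L. Becker and B. Krause, *On multilinear maximal operators along homogeneous curves*, Pacific J. Math. 342 (2026), 207–216; arXiv:2508.09080.
2. D. Kosz, M. Mirek, S. Peluse, R. Wan and J. Wright, *The multilinear circle method and a question of Bergelson*, to appear.
3. B. Hu and V. Lie, *On the boundedness of the curved trilinear Hilbert transform and the curved $n$-linear maximal operator in the quasi-Banach regime*, arXiv:2511.07373.
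4. X. Li, *Bilinear Hilbert transforms along curves I: The monomial case*, Anal. PDE 6 (2013).
5. V. Lie, *On the boundedness of the bilinear Hilbert transform along "non-flat" smooth curves*, Amer. J. Math. 137 (2015).
6. X. Li and L. Xiao, *Uniform estimates for bilinear Hilbert transforms and bilinear maximal functions associated to polynomials*, Amer. J. Math. 138 (2016).
7. D. Dong, *On the bilinear Hilbert transform along two polynomials*, Proc. Amer. Math. Soc. 147 (2019), 4245–4258.
8. A. Gaitan and V. Lie, *The boundedness of the (sub)bilinear maximal function along "non-flat" smooth curves*, arXiv:1903.11002.
9. J. Guo, X. Li and G. Zhan, *Boundedness of multilinear Hilbert transforms along moment curves*, arXiv:2609.07513.
10. J. Bourgain, *A nonlinear version of Roth's theorem for sets of positive density in the real line*, J. Analyse Math. 50 (1988).
11. M. Christ, P. Durcik and J. Roos, *Trilinear smoothing inequalities and a variant of the triangular Hilbert transform*, arXiv:2008.10140.
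12. P. Durcik and J. Roos, *A new proof of an inequality of Bourgain*, arXiv:2210.01326.
13. M. Hsu and F. Y.-H. Lin, *Smoothing inequalities for corner-type bilinear averages: geometric characterization and applications*, arXiv:2410.15791.
14. G. Elekes and E. Szabó, *How to find groups? (And how to use them in Erdős geometry?)*, Combinatorica 32 (2012).
15. M. Christ and Z. Zhou, *A class of singular bilinear maximal functions*, arXiv:2203.16725.
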